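\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{CP}^{n-1}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\pf}{\noindent\textbf{Proof:}\\}
\newcommand{\eop}{\hfill$\Box$\medskip}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Uniqueness of tangent cones for calibrated normal $2$-cycles below dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Calibrated integral $2$-cycles have unique tangent cones, while calibrated normal $2$-cycles need not. We show that the transition takes place at dimension three. The tangent cone to a calibrated normal $2$-cycle is unique if its support has Assouad dimension less than $3$, or if its mass satisfies a scale invariant lower bound of exponent $2+a<3$. In the second case the mass ratio converges like a power of $r$ if $a=0$, and like $|\log r|^{-(2-a)/a}$ if $a>0$. Examples in $\CC^2$ show that both thresholds and the logarithmic rates are optimal, and that Assouad dimension cannot be replaced by Hausdorff dimension. For positive $(p,p)$ normal cycles in almost complex manifolds we prove that the critical mass exponent for uniqueness is $2p+1$.
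\end{abstract}

\section{Introduction}

A normal $2$-cycle in an open subset of $\R^m$ is a $2$-current $T$ of finite mass with $\partial T=0$. We write $T=\vec T\,\|T\|$, where $\|T\|$ is the mass measure and the $2$-vector $\vec T$ has mass one. We say that $T$ is calibrated by a $2$-form $\omega$ of comass at most $1$ if $\langle\omega,\vec T\rangle=1$ holds $\|T\|$-almost everywhere. Throughout the paper $\omega$ is only H\"older continuous and need not be closed. The basic examples are the positive closed currents of bidimension $(1,1)$ in $\CC^n$. Such currents need not be rectifiable, and their mass may be spread over sets of dimension larger than $2$.

Fix $x_0\in\spt T$ and let $T_r$ be the push-forward of $T$ under $x\mapsto(x-x_0)/r$. The mass ratio
$$
\theta(r):=\frac{\|T\|(B_r(x_0))}{\pi r^2}
$$
has a limit $\Theta$ as $r\to0$, and the weak limits of sequences $T_{r_k}$ with $r_k\to0$ are called tangent cones. We ask whether there is only one of them, and how fast $\theta(r)$ converges.

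For integral cycles, Pumberger and Rivi\`ere \cite{PR} proved uniqueness and the rate $\theta(r)-\Theta\le Cr^\gamma$. The area-minimizing case is due to White \cite{Wh}. Later Bellettini gave an explicit exponent \cite{Be3} and proved uniqueness for positive $(p,p)$ integral cycles \cite{Be1}, and De Lellis, Spadaro and Spolaor treated almost minimizing integral $2$-currents \cite{DSS}.

The preprint version of \cite{PR} asserts uniqueness for all calibrated normal $2$-cycles, and asks whether a rate can be obtained for them too. In this generality uniqueness is false, by Kiselman's examples \cite{Ki}, and the published version concerns integral cycles. The positive results on normal cycles closest to ours are the following. Blel, Demailly and Mouzali \cite{BDM} proved uniqueness in $\CC^n$ assuming $\int_0(\theta(r)-\Theta)\,dr/r<\infty$; see \cite{NT} for an extension. Bellettini \cite{Be2} proved it when $\Theta>0$ and $x_0$ is a limit of other points whose densities tend to $\Theta$. Caniato and Rivi\`ere \cite{CR} proved it for the cycles associated with locally approximable weakly holomorphic maps into projective varieties.

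Bellettini \cite{Be1} observed that uniqueness for integral cycles comes from the lower bound on the density. We determine how far this bound can be weakened. For $0<\delta\le\frac12$ put
$$
\varphi(\delta):=\liminf_{x\to x_0,\ x\in\spt T\setminus\{x_0\}}\frac{\|T\|(B_{\delta|x-x_0|}(x))}{|x-x_0|^2}\ .
$$
An integral cycle has $\varphi(\delta)\ge\pi\delta^2$. A bound of order $\delta^3$, for a single $\delta$, turns out to be enough.

\begin{thm}\label{unique}
There is a constant $\Lambda_0$, depending only on $m$, with the following property. Let $T$ be a calibrated normal $2$-cycle and suppose that $\varphi(\delta)>\Lambda_0\Theta\,\delta^3$ for some $\delta\in(0,\frac12]$. Then the tangent cone to $T$ at $x_0$ is unique, and $\theta(r)-\Theta=o(1/|\log r|)$.
\end{thm}

For better rates we use a uniform version of the hypothesis. We say that $T$ satisfies $(M_a)$ if there is $c>0$ such that
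\begin{equation}
\|T\|(B_{\delta|x-x_0|}(x))\ge c\,\delta^{2+a}|x-x_0|^2 \tag{$M_a$}
\end{equation}
for all $\delta\in(0,\frac12]$ and all $x\in\spt T$ near $x_0$. Calibrated integral cycles satisfy $(M_0)$. For $a>0$ the condition allows the density to vanish at every point other than $x_0$.

\begin{thm}\label{rate}
Let $T$ be a calibrated normal $2$-cycle satisfying $(M_a)$ with $0\le a<1$. Then the tangent cone at $x_0$ is unique, and there are $C,\gamma>0$ such that for small $r$
$$
|\theta(r)-\Theta|\le\begin{cases}Cr^\gamma&\text{if }a=0\ ,\\ C\,|\log r|^{-(2-a)/a}&\text{if }0<a<1\ .\end{cases}
$$
\end{thm}

Our second criterion involves only the support. A set has Assouad dimension less than $3$ if there are $C$ and $d<3$ such that, whenever $\rho'<\rho$, its intersection with any ball of radius $\rho$ can be covered by $C(\rho/\rho')^d$ balls of radius $\rho'$. For the support of a calibrated integral cycle this holds locally with $d=2$.

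\begin{thm}\label{support}
Let $T$ be a calibrated normal $2$-cycle whose support has Assouad dimension less than $3$ in a neighborhood of $x_0$. Then the tangent cone at $x_0$ is unique. If moreover $\varphi(\delta)>0$ for all $\delta$, then $|\theta(r)-\Theta|\le Cr^\gamma$ for some $C,\gamma>0$ and all small $r$.
\end{thm}

Each of theorems \ref{rate} and \ref{support} contains the uniqueness and the rate of \cite{PR} for integral cycles. The next result shows that they are sharp.

\begin{thm}\label{examples}
Let $\kappa$ be a positive function with $\kappa(r)\to0$ as $r\to0$. For each of the following statements there is a normal $2$-cycle $T$ in a ball around $x_0=0\in\CC^2$, calibrated by the standard K\"ahler form, for which it holds.
\begin{enumerate}
\item[(i)] For a given $a\in(0,1)$, $T$ satisfies $(M_a)$, and $\theta(r)-\Theta\ge\kappa(r)|\log r|^{-(2-a)/a}$ along a sequence $r\to0$.
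\item[(ii)] The support of $T$ has Hausdorff dimension $2$, and the tangent cone at $0$ is not unique.
\item[(iii)] $T$ satisfies $(M_1)$, its support has Assouad dimension $3$, the tangent cone at $0$ is not unique, and $\theta(r)-\Theta\ge\kappa(r)$ along a sequence $r\to0$.
\end{enumerate}
\end{thm}

In particular theorem \ref{unique} is false if $\Lambda_0$ is replaced by a small constant. We do not determine the best constant.

Finally we consider higher dimensions. A normal $2p$-cycle in an almost complex manifold is positive $(p,p)$ if $\vec T$ is almost everywhere a positive combination of complex $p$-planes. We define $\varphi$ in a chart as above, with $|x-x_0|^{2p}$ in the denominator.

\begin{thm}\label{higher}
Let $T$ be a positive $(p,p)$ normal cycle for a H\"older continuous almost complex structure. If $\limsup_{\delta\to0}\varphi(\delta)/\delta^{2p+1}=\infty$, then the tangent cone at $x_0$ is unique. For every $p\ge1$ uniqueness can fail in $\CC^{p+1}$ with $\inf_\delta\varphi(\delta)/\delta^{2p+1}>0$.
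\end{thm}

This contains the uniqueness theorem of \cite{Be1}. We claim no rate for $p\ge2$.

Two steps of the argument in \cite{PR} are singled out there as requiring integrality: keeping the support away from a cone, and a Poincar\'e inequality obtained by decomposing slices into closed curves. We replace the first by a rigidity property of logarithmic potentials (proposition \ref{rigidity}), and the second by approximate primitives of $1$-forms on thin sets (lemma \ref{primitive}). The passage from a flux estimate to a rate is the hole-filling argument of \cite{PR}. Convexity in $\log r$ is used as in \cite{Ki,BDM}, and the use of holomorphic moments of slices is classical, see \cite{King}.

Section \ref{proofs} contains the proofs of theorems \ref{unique}, \ref{rate} and \ref{support}. The examples are built in section \ref{secexamples}, and theorem \ref{higher} is proved in section \ref{sechigher}.

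\section{Proofs of theorems \ref{unique}, \ref{rate} and \ref{support}}\label{proofs}

\subsection{Preliminaries}\label{prelim}

We refer to \cite{Fe} for currents and take $x_0=0$. The letters $C,c$ denote positive constants which do not depend on the scale. We put $d^c=i(\bar\partial-\partial)$, so that $d^c\log|z|=d\arg z$ and the K\"ahler form of $\CC^n$ is $\omega_0=\frac14dd^c|x|^2$.

Call a normal $2p$-cycle near $0\in\CC^n$ \emph{almost positive} if there is $\alpha>0$ such that, for $\|T\|$-a.e.\ $x$,
\begin{equation}\label{AP}
|\vec T(x)-\tau(x)|\le C|x|^\alpha
\end{equation}
for some convex combination $\tau(x)$ of unit complex $p$-planes. The cycles of theorem \ref{higher} are almost positive in any chart in which the structure is standard at $0$.

\begin{lemma}
A calibrated normal $2$-cycle in $\R^m$ is almost positive after a linear isometric embedding of $\R^m$ in $\CC^n$, where $n=\max(2,\lceil m/2\rceil)$.
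\end{lemma}

\pf
By the normal form of skew-symmetric matrices we may assume $\omega(0)(u,v)=\langle iAu,v\rangle$, with $A$ diagonal and its entries in $[0,1]$. The vector $\vec T(x)$ is a convex combination of planes $u\wedge v$ calibrated by $\omega(x)$, with $u,v$ orthonormal. For such a plane $\langle iAu,v\rangle\ge1-\epsilon$, where $\epsilon=C|x|^\beta$ and $\beta$ is the H\"older exponent of $\omega$. Hence $|iAu-v|^2\le2\epsilon$ and $|u-Au|^2\le1-|Au|^2\le2\epsilon$. So $|u\wedge v-u\wedge iu|\le C|x|^{\beta/2}$.\eop

From now on we use only almost positivity. We recall its standard consequences, compare \cite{HL,PR}. Let $\theta(r)=p!\,(\pi r^2)^{-p}\|T\|(B_r)$ and $\theta_0(r)=(\pi r^2)^{-p}(T\res B_r)(\omega_0^p)$. Then $|\theta-\theta_0|\le Cr^\alpha\theta$, and Stokes' theorem gives
\begin{equation}\label{mono}
\theta_0(r)-\theta_0(r')=(2\pi)^{-p}\int_{B_r\setminus B_{r'}}\langle(dd^c\log|x|)^p,\vec T\rangle\,d\|T\|\ .
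\end{equation}
The integrand is at least $-C|x|^{\alpha-2p}$. Thus $\theta(r')\le(1+Cr^\alpha)\theta(r)$ for $r/2\le r'\le r$, and $\theta$ is bounded and has a limit $\Theta$.

If $T_{r_k}\to T_\infty$, then $T_\infty$ is positive and closed. Testing with multiples of $\omega_0^p$ shows that $\|T_{r_k}\|\to\|T_\infty\|$. So the mass ratio of $T_\infty$ is constant, and (\ref{mono}) gives $\vec T_\infty\wedge x=\vec T_\infty\wedge ix=0$. Being closed, $T_\infty$ is then invariant under multiplication by $\CC^*$.

For the rest of this section $p=1$. Each tangent cone is then a superposition $T^\mu=\int[\xi]\,d\mu(\xi)$ of complex lines, where $\mu$ is a measure of mass $\Theta$ on $\PP$. We define the energy
$$
\En:=\big(\langle dd^c\log|x|,\vec T\rangle+K|x|^{\alpha-2}\big)\|T\|\ ,
$$
with $K$ so large that the bracket is at least $\langle dd^c\log|x|,\tau\rangle+|x|^{\alpha-2}$. By (\ref{mono}) this is a finite positive measure near $0$, and
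\begin{equation}\label{excess}
|\theta(r)-\Theta|\le C\big(\En(B_r)+r^\alpha\big)\ .
\end{equation}

Given unitary coordinates $x=(z,w)\in\CC\times\CC^{n-1}$, we use on $\{z\ne0\}$ the holomorphic chart
$$
s+i\vartheta=\log z\ ,\qquad\zeta=w/z\ ,
$$
with values in $\R\times(\R/2\pi\mathbf Z)\times\CC^{n-1}$, which carries the flat metric. Let $S$ be the image of $T$, and put
$$
\eta:=|\vec S-\partial_s\wedge\partial_\vartheta|\ .
$$
Consider a region where $\zeta$ is bounded and $s$ is very negative. There $S$ has bounded mass per unit length in $s$, and satisfies (\ref{AP}) with error $Ce^{\alpha s}$. Moreover
\begin{equation}\label{eta}
\eta^2\|S\|\le C\,\En\ .
\end{equation}
Indeed $|\sigma-\partial_s\wedge\partial_\vartheta|^2\le C\langle dd^c|\zeta|^2,\sigma\rangle$ for unit complex lines $\sigma$, hence for their convex combinations. Also $dd^c|\zeta|^2$ is comparable to $dd^c\log|x|=dd^c\psi$, where
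$$
\psi(\zeta):=\tfrac12\log(1+|\zeta|^2)\ .
$$

Fix $\chi\in C_c^\infty(-1,1)$ with $\chi\ge0$ and $\int\chi=1/2\pi$. For a function $f$ and a $1$-form $\lambda$ on $\CC^{n-1}$, both smooth with compact support, and for $t$ very negative, set
$$
I_f(t):=S\big(\chi(s-t)f(\zeta)\,ds\wedge d\vartheta\big)\ ,\qquad F_\lambda(t):=S\big(\chi(s-t)\,ds\wedge\lambda\big)\ .
$$
The function $I_f$ is bounded, and $I_f(\log r_k)\to\int f\,d\mu$ if $T_{r_k}\to T^\mu$.

\begin{lemma}\label{identities}
We have
$$
I_f'(t)=F_{d^cf}(t)+O(e^{\alpha t})\ ,\qquad F_\lambda'(t)=S\big(\chi(s-t)\,d\lambda\big)\ ,\qquad F_{df}(t)=0\ .
$$
\end{lemma}

\pf
Apply $\partial S=0$ to $\chi f\,d\vartheta$, to $\chi\lambda$ and to $\chi f\,ds$. The last two choices give the last two identities. The first gives $I_f'=S(\chi\,df\wedge d^cs)$. The form $df\wedge d^cs-ds\wedge d^cf$ has no component of type $(1,1)$, so the first identity follows from (\ref{AP}).\eop

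\subsection{Cycles which avoid a hyperplane}

We say that $T$ \emph{avoids a hyperplane} if, in some unitary coordinates and for some $R$, we have $|w|\le R|z|$ on $\spt T$ near $0$. In this case $f$ and $\lambda$ need not have compact support.

\begin{prop}\label{avoid}
If $T$ avoids a hyperplane, then the tangent cone is unique, $\theta(r)-\Theta=o(1/|\log r|)$, and
\begin{equation}\label{fluxenergy}
\En(B_{e^{t-1}})\le2\pi F_{d^c\psi}(t)+Ce^{\alpha t}\ .
\end{equation}
\end{prop}

\pf
Let $f$ be smooth and plurisubharmonic near $\{|\zeta|\le R\}$. By lemma \ref{identities} and (\ref{AP}), the function $\tilde F=F_{d^cf}+Ce^{\alpha t}$ is non-decreasing if $C$ is large. Since $I_f$ is bounded, the integrals of $\tilde F$ over subintervals of a half-line $(-\infty,t_0]$ are uniformly bounded. Therefore $\tilde F$ is non-negative and integrable, and $\tilde F(t)=o(1/|t|)$. In particular $I_f$ has a limit at $-\infty$. Every smooth real function on the ball is a difference of two such $f$, so $\mu$ is unique.

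Now take $f=\psi$ and integrate the second identity of lemma \ref{identities} from $-\infty$. We get
$$
F_{d^c\psi}(t)=\int\Big(\int_{s-t}^\infty\chi\Big)\langle dd^c\log|x|,\vec T\rangle\,d\|T\|\ .
$$
The weight is non-negative, equals $1/2\pi$ for $s\le t-1$ and vanishes for $s\ge t+1$. This gives (\ref{fluxenergy}), and the rate follows from (\ref{excess}).\eop

\subsection{Proof of theorem \ref{unique}}

We show that $T$ avoids a hyperplane. The hypothesis forces $\Theta>0$, and we multiply $T$ by a constant so that $\Theta=1$. We represent points of $\PP$ by unit vectors, with the distance $\min_\vartheta|\xi-e^{i\vartheta}\xi'|$. Put $\epsilon=2\delta$ and $\Lambda=\Lambda_0/2\pi$. Call $\xi\in\PP$ \emph{heavy} for a probability measure $\mu$ if
$$
\mu(\bar B_\epsilon(\xi))\ge\Lambda\epsilon\ .
$$
For a unit vector $\xi$ we have $\|T^\mu\|(\bar B_\delta(\xi))\le\pi\delta^2\mu(\bar B_\epsilon(\xi))$. The hypothesis and the convergence of the mass measures therefore give:
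\begin{itemize}
\item[$(*)$] If $T_{r_k}\to T^\mu$, if $x_k\in\spt T$ and $|x_k|/r_k$ stays in a compact subset of $(0,\infty)$, and if $[x_k]\to\xi$, then $\xi$ is heavy for $\mu$.
\end{itemize}
In particular every point of $\spt\mu$ is heavy, and $\epsilon\le1/\Lambda$.

Fix one tangent cone $T^{\mu_0}$ and write $b\cdot\xi=\sum b_j\xi_j$. The function $b\mapsto|b\cdot\xi|^{-1}$ is integrable on the unit sphere of $\CC^n$. Hence for some $B=B(n)$ the compact set
$$
\mathcal G:=\Big\{b:\ |b|=1,\ \int|b\cdot\xi|^{-1}d\mu_0(\xi)\le B\Big\}
$$
has at least half of the measure of the sphere. Consider the compact set
$$
W:=\{\xi\in\PP:\ |b\cdot\xi|\le\epsilon\text{ for some }b\in\mathcal G\}\ .
$$
For $b\in\mathcal G$ we have $\mu_0\{|b\cdot\xi|\le2\epsilon\}\le2B\epsilon$. So if $\Lambda>2B$, no point of $W$ is heavy for $\mu_0$.

\begin{prop}\label{rigidity}
Let $\Lambda$ be large, depending only on $n$. Let $\mu_1$ be a probability measure for which every point of $\spt\mu_1$ is heavy. Suppose that for every $b\in\mathcal G$ we have $b\cdot\xi\ne0$ on $\spt\mu_1$ and
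\begin{equation}\label{bary}
\int\frac{\xi}{b\cdot\xi}\,d\mu_1=\int\frac{\xi}{b\cdot\xi}\,d\mu_0\ .
\end{equation}
Then no point of $W$ is heavy for $\mu_1$.
\end{prop}

\pf
In this proof constants depend only on $n$. For $j=0,1$ put
$$
U_j(y):=\int\log|y\cdot\xi|\,d\mu_j(\xi)\ ,\qquad N_j(b,\rho):=\mu_j\{|b\cdot\xi|\le\rho\}\ .
$$
The function $U_j$ is subharmonic on $\CC^n$. Its Laplacian is $2\pi$ times the $\mu_j$-average of the area measures of the hyperplanes $\{y\cdot\xi=0\}$. Hence
\begin{equation}\label{riesz}
cN_j(b,\rho/2)\le\rho^{2-2n}\Delta U_j(B_\rho(b))\le CN_j(b,\rho)\ .
\end{equation}
Both potentials are harmonic outside the union $H$ of these hyperplanes over $\xi\in\spt\mu_0\cup\spt\mu_1$, which is a closed set.

\emph{Step 1: a large component.} Let $|b|\le1$, $\rho\ge\epsilon$ and $B_\rho(b)\subset B_2(0)$. We claim that one component of $B_\rho(b)\setminus H$ fills the ball except for a fraction of its volume of at most
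\begin{equation}\label{fraction}
\frac{C}{\Lambda\rho}\big(N_0(b,2\rho)+N_1(b,2\rho)\big)\ .
\end{equation}
Only the hyperplanes with $|b\cdot\xi|\le\rho$ meet the ball. Among such $\xi\in\spt\mu_j$ choose a maximal family $\xi_l$ with mutual distances greater than $2\epsilon$. These points are heavy, so there are at most $N_j(b,2\rho)/(\Lambda\epsilon)$ of them. The slabs $\{|y\cdot\xi_l|\le4\epsilon\}$, for both values of $j$, cover $H\cap B_\rho(b)$.

Let $y,y'$ be independent and uniformly distributed in $B_\rho(b)$. Then $y\cdot\xi_l$ and $y'\cdot\xi_l$ lie in a disk of radius $\rho$, with density at most $C\rho^{-2}$. Given $y$, the segment $[y,y']$ meets the $l$-th slab with probability at most $C\epsilon/|y\cdot\xi_l|$. The mean of this quantity is at most $C\epsilon/\rho$. So (\ref{fraction}) bounds the probability that $[y,y']$ meets $H$, and the claim follows by fixing a suitable $y$.

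\emph{Step 2: the unit scale.} Apply step 1 to $B_2(0)$. We get a component which misses a fraction at most $C/\Lambda$. By (\ref{bary}) and homogeneity, $\nabla(U_1-U_0)$ vanishes on the cone over $\mathcal G$, which meets this component in a set of positive measure. By analyticity $U_1-U_0$ equals a constant $c_0$ on the component. Since $\|U_j\|_{L^1(B_2)}\le C$, the function $V:=U_1-U_0-c_0$ satisfies $\|V\|_{L^1(B_2)}\le C$.

\emph{Step 3: iteration.} We argue as in De Giorgi's growth lemma. Fix $b\in\mathcal G$; balls are now centered at $b$. We show that for a suitable $M=M(n)\ge B$ and all $\rho=16^{-k}\ge\epsilon$, $k\ge0$,
\begin{equation}\label{induction}
\frac1{|B_\rho|}\int_{B_\rho}V^+\le M\rho\ ,\qquad|\{V\ne0\}\cap B_\rho|\le\tfrac14|B_{\rho/16}|\ .
\end{equation}
For $\rho=1$ this follows from step 2 if $M$ and $\Lambda$ are large.

Assume (\ref{induction}) for some $\rho$. Let $G\ge0$ be the Green potential of the measure $\Delta U_0$ in $B_\rho$. Since $N_0(b,\rho)\le B\rho$, the mean of $G$ over $B_\rho$ is at most $CB\rho$. The function $h=V-G$ has $\Delta h=\Delta U_1$, so it has a subharmonic representative. As $h\le V^+$, we get $h\le CM\rho$ on $B_{\rho/2}$.

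On the other hand $V$ vanishes on three quarters of $B_{\rho/16}$, so $h(y)\ge-CB\rho$ at some $y\in B_{\rho/16}$. Jensen's formula on the ball of center $y$ and radius $7\rho/16$ gives $\rho^{2-2n}\Delta U_1(B_{\rho/4})\le CM\rho$. By (\ref{riesz}),
\begin{equation}\label{N1}
N_1(b,\rho/8)\le CM\rho\ .
\end{equation}

Suppose now that $\rho/16\ge\epsilon$. By step 1, a component of $B_{\rho/16}\setminus H$ misses a fraction at most $CM/\Lambda$ of this ball. The harmonic function $V$ vanishes on a part of the component of positive measure, hence on all of it. Since $V^+\le G+CM\rho$ on $B_{\rho/2}$, the mean of $V^+$ over $B_{\rho/16}$ is at most $CB\rho+CM^2\rho/\Lambda$. Choosing first $M$ and then $\Lambda$ large, we obtain (\ref{induction}) for $\rho/16$.

Finally, use (\ref{N1}) with $16\epsilon\le\rho<256\epsilon$. It gives $N_1(b,2\epsilon)\le CM\epsilon<\Lambda\epsilon$ for every $b\in\mathcal G$, which proves the proposition.\eop

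We now finish the proof of the theorem. Let $T_{r_k}\to T^{\mu_0}$, and suppose that $\spt T$ contains points $x\neq0$ with $[x]\in W$ arbitrarily close to $0$. Among those with $|x|\le r_k$, let $x_k$ have the largest norm, and put $r_k'=|x_k|$. No point of $W$ is heavy for $\mu_0$. So by $(*)$ we have $r_k'/r_k\to0$, and for every $L$ and all large $k$ there is no such point with $r_k'<|x|\le Lr_k$. Passing to a subsequence, $T_{r_k'}\to T^{\mu_1}$ and $[x_k]\to\xi\in W$. By $(*)$, $\xi$ is heavy for $\mu_1$.

Let $b\in\mathcal G$ and take unitary coordinates with $z=b\cdot x$. On $\spt T\cap\{r_k'<|x|\le Lr_k\}$ we have $|\zeta|\le1/\epsilon$. Hence $\mu_0$ and $\mu_1$ are supported in $\{|\zeta|\le1/\epsilon\}$. Let $f$ have compact support and agree with a coordinate $\zeta_j$ near this ball. There $d^cf=-i\,df$. Taking $L$ large, lemma \ref{identities} gives
$$
I_f'(t)=O(e^{\alpha t})\qquad\text{for }\log r_k'+1\le t\le\log r_k\ .
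$$
Integrating and letting $k\to\infty$ we get $\int\zeta_j\,d\mu_1=\int\zeta_j\,d\mu_0$. This is (\ref{bary}), and proposition \ref{rigidity} contradicts the fact that $\xi$ is heavy.

Thus $[x]\notin W$ for all $x\in\spt T\setminus\{0\}$ near $0$. So $T$ avoids a hyperplane, and proposition \ref{avoid} concludes the proof.\eop

\subsection{Obtaining a rate: proof of theorem \ref{rate}}\label{secrate}

We will estimate the flux $F_\lambda$ by subtracting from $\lambda$ an exact form. The following lemma provides it. Part (ii) is needed only for theorem \ref{support}.

\begin{lemma}\label{primitive}
Let $\lambda$ be a smooth $1$-form on $\CC^{n-1}$ supported in $B_R$, and let $Z$ be a non-empty finite subset of a fixed bounded set.
\begin{enumerate}
\item[(i)] If $Z$ has $N$ points, there is $u\in C^1$ with $|du-\lambda|\le CN\dist(\cdot,Z)$.
\item[(ii)] Suppose that for some $a<1$ and $C_1$, and all $\rho'\le\rho\le1$, the part of $Z$ in any ball of radius $\rho$ can be covered by $C_1(\rho/\rho')^a$ balls of radius $\rho'$. Then there is $u\in C^1_c(B_{R+3})$ with $|du-\lambda|\le C\dist(\cdot,Z)$.
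\end{enumerate}
The constants depend only on $\lambda$, $R$, $a$, $C_1$ and the bounded set.
\end{lemma}

\pf
Suppose that $u:Z\to\R$ satisfies, for some $M\ge1$,
\begin{equation}\label{jet}
|u|\le CM\ ,\qquad\Big|u(y)-u(x)-\int_{[x,y]}\lambda\Big|\le M|x-y|^2\quad\text{for all }x,y\in Z\ .
\end{equation}
By Whitney's extension theorem \cite[Chapter VI]{St}, $u$ has an extension of $C^{1,1}$-norm at most $CM$ with $du=\lambda$ at the points of $Z$. Then $|du-\lambda|\le CM\dist(\cdot,Z)$. To obtain (\ref{jet}) we use that the integral of $\lambda$ over a closed polygon of length $\ell$ is at most $C\ell^2$ in absolute value.

(i) We use Rockafellar's construction of a potential from cyclic monotonicity. Give the step from $x$ to $y$ the cost $\int_{[x,y]}\lambda+M|x-y|^2$. A simple cycle in $Z$ has at most $N$ steps, so the square of its length is at most $N$ times the sum of the squared steps. For $M=CN$, therefore, no cycle has negative cost. Let $u(y)$ be the least cost of a path from a fixed point of $Z$ to $y$. Then $u(y)-u(x)$ is at most the cost of the step from $x$ to $y$. Exchanging $x$ and $y$ we obtain (\ref{jet}).

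(ii) Take a spanning tree of $Z$ of least length. Every edge on the path in the tree from $x$ to $y$ has length at most $|x-y|$. Consider a path in the tree whose edges have length at most $d$. If it leaves the ball of radius $Ld\le1$ about its first point, at least $cL$ balls of radius $d$ are needed to cover its vertices in that ball. Since $a<1$, this is impossible for a fixed large $L$.

Next, the initial points of those edges of the path whose length is in $(\rho',2\rho']$ are more than $\rho'$ apart. So there are at most $C(d/\rho')^a$ such edges. Summing over dyadic $\rho'\le d$, we see that the path has length at most $Cd$ whenever $d\le1/L$.

Delete the edges longer than $1/L$. On each remaining component define $u$ by integrating $\lambda$ along the tree from a chosen root. Then $u$ is bounded, and vanishes on $Z\setminus B_{R+1}$. If $|x-y|\le1/L$, the path from $x$ to $y$ and the segment $[y,x]$ form a closed polygon of length at most $C|x-y|$. This gives (\ref{jet}) with $M=C$ for such pairs, and for the other pairs it is trivial. Finally multiply the extension by a fixed cut-off which equals $1$ on $B_{R+2}$. This does not change $du$ at the points of $Z$.\eop

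Assume $(M_a)$ with $a<1$. The hypothesis of theorem \ref{unique} holds for small $\delta$. So the cone is unique and $T$ avoids a hyperplane, say $|\zeta|\le R$ on $\spt S$. Below, integrals are taken with respect to $\|S\|$ unless another measure is indicated. Put
$$
D(t):=\int_{\{|s-t|<2\}}\eta^2+e^{\alpha t}\ ,
$$
which tends to $0$ as $t\to-\infty$ by (\ref{eta}).

\begin{lemma}\label{transport}
For $t$ very negative there is a non-empty set $Z\subset\bar B_R$ with at most $CD(t)^{-a/2}$ points such that $g:=\dist(\zeta,Z)$ satisfies
$$
\int_{\{|s-t|\le1\}}g^2\le CD(t)\ .
$$
\end{lemma}

\pf
Write $D=D(t)$ and $\delta=\sqrt D\le\frac12$. By $(M_a)$ and the upper mass bound, $\spt S\cap\{|s-t|<2\}$ is covered by $C\delta^{-2-a}$ balls of radius $\delta$ centered on it. For $s_0\in[t-1,t+1]$ and an angle $\vartheta_0$, consider
$$
\Sigma=\{|s-s_0|\le\delta\}\ ,\qquad Q=\Sigma\cap\{|\vartheta-\vartheta_0|\le\delta\}\ .
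$$
Averaging over $(s_0,\vartheta_0)$, we can choose them so that
$$
\int_\Sigma\eta^2\le C\delta D\ ,\qquad\|S\|(Q)\le C\delta^2\ ,
$$
and at most $C\delta^{-a}$ of the balls meet $Q$. Let $Z$ consist of $0$ and the $\zeta$-coordinates of their centers. Then $g\le\delta$ on $Q\cap\spt S$.

We propagate this bound, first along $\vartheta$ and then along $s$. We use that $g$ is bounded on $\spt S$ and that $\langle ds\wedge d\vartheta,\vec S\rangle\ge1-\eta$. We also use that $d(g^2)\wedge ds$ and $d(g^2)\wedge d\vartheta$ are bounded by $2g\eta$ on $\vec S$. The computations are justified by mollifying $g$.

Let $v(s)$ and $v_1(\vartheta)$ be smooth non-negative functions of integral $1$, bounded by $C/\delta$ and supported within $\delta$ of $s_0$ and $\vartheta_0$ respectively. Let $k(\vartheta)$ be a periodic primitive of $1-2\pi v_1$ with $|k|\le C$. From $\partial S(g^2kv\,ds)=0$ we get
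$$
\int g^2v\le2\pi\int g^2vv_1+C\int g\eta v\le C\delta^2+C\int g\eta v\ .
$$
Since $\int\eta^2v\le CD$, the Cauchy--Schwarz inequality gives $\int g^2v\le CD$.

Let $\beta(s)$ be a smooth cut-off supported in $\{|s-t|<2\}$, equal to $1$ for $|s-t|\le\frac32$ and monotone on either side. The primitive $l(s)$ of $\beta-(\int\beta\,ds)v$ with compact support satisfies $|l|\le C\beta$. From $\partial S(g^2l\,d\vartheta)=0$ we get
$$
\int g^2\beta\le C\int g^2v+C\int g\eta\beta\ .
$$
Hence $\int g^2\beta\le CD$.\eop

Let $\lambda$ have compact support and equal $d^c\psi$ near $\bar B_R$. Take $Z$ from lemma \ref{transport} and $u$ from lemma \ref{primitive} (i). The form $ds\wedge(\lambda-du)$ vanishes on $\partial_s\wedge\partial_\vartheta$, and $F_{du}=0$. Therefore
\begin{equation}\label{loj}
|F_{d^c\psi}(t)|=|F_{\lambda-du}(t)|\le CD(t)^{-a/2}\int_{\{|s-t|\le1\}}g\eta\le CD(t)^{1-a/2}\ .
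\end{equation}
Put $E(t)=\En(B_{e^t})+e^{\alpha t}$. By (\ref{eta}), (\ref{fluxenergy}) and (\ref{loj}), there is a fixed $L>0$ such that for $t$ very negative
$$
E(t-L)\le C\big(E(t)-E(t-L)\big)^{1-a/2}\ .
$$
Thus $y_k=E(t_0-kL)$ satisfies $y_{k+1}^q\le C(y_k-y_{k+1})$ with $q=2/(2-a)$.

If $a=0$, then $y_k$ decays geometrically. If $a>0$, we have $y_{k+1}^{1-q}-y_k^{1-q}\ge c$. This follows from the mean value theorem when $y_k\le2y_{k+1}$, and from $y_k\le y_0$ otherwise. Hence $y_k\le Ck^{-1/(q-1)}=Ck^{-(2-a)/a}$. In both cases (\ref{excess}) completes the proof.\eop

\subsection{Proof of theorem \ref{support}}

Here $T$ need not avoid a hyperplane, so we work in an arbitrary chart. Choose $a\in(0,1)$ such that the covering property of $\spt T$ holds with $d=2+a$. It is inherited by $\spt S$, uniformly in $t$, in regions where $s-t$ and $\zeta$ are bounded.

Let $\lambda$ be supported in $B_R$. Let $Q_0\supset B_{R+3}$ be a cube in $\CC^{n-1}$ which is a union of dyadic unit cubes. Let $A=\{|s-t|<2\}$, regarded as a subset of the cylinder with coordinates $(s,\vartheta)$, and put
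$$
D(t):=\int_{A\times5Q_0}\eta^2+e^{\alpha t}\ .
$$
We claim that
\begin{equation}\label{linear}
|F_\lambda(t)|\le CD(t)\ .
\end{equation}

Consider the dyadic cubes $q\subset Q_0$ with side $\ell(q)$ between $\ell_0$ and $1$, where $\ell_0$ is dyadic and $\ell_0^2\le D(t)$. Call $q$ \emph{full} if the projection of $\spt S\cap(A\times5q)$ to $A$ has more than half of the area of $A$. If $q$ is full, so are its ancestors. Let $Z$ consist of the centers of the full cubes and of the unit cubes, and put $g=\dist(\zeta,Z)$.

\emph{The set $Z$ satisfies the hypothesis of lemma \ref{primitive} (ii).} Let $\ell\le\rho\le1$. The part of $\spt S$ over $A$ with $\zeta$ in a ball of radius $C\rho$ is covered by $C\rho^{-2}(\rho/\ell)^{2+a}$ balls of radius $\ell$. Each of them meets $A\times5q$ for boundedly many cubes $q$ of side $\ell$, and each full cube requires at least $c\ell^{-2}$ of them. So a ball of radius $\rho$ meets at most $C(\rho/\ell)^a$ full cubes of side $\ell$.

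Now cover the part of $Z$ in this ball at scale $\rho'$. There are boundedly many centers of cubes of side at least $\rho$. There are at most $C(\rho/\rho')^a$ centers of full cubes of side between $\rho'$ and $\rho$. Every other center lies in a full cube of side comparable to $\rho'$. This gives the required bound.

\emph{Cubes which are not full carry little mass.} Let $q$ be such a cube, of side $\ell$. Let $\phi(\zeta)$ be a cut-off which equals $1$ on $q$, is supported in $3q$ and has $|d\phi|\le C/\ell$. Let $v$ be the projection to $A$ of the measure $\phi^2\langle ds\wedge d\vartheta,\vec S\rangle\|S\|$. Apply $\partial S=0$ to $k\phi^2ds$ and $k\phi^2d\vartheta$, with $k\in C_c^\infty(A)$. This shows that $v$ is a $BV$ function, with total variation at most $C\ell^{-1}\int\phi\eta$, the integral being over $A\times3q$. Since $v$ vanishes on half of $A$, Poincar\'e's inequality gives
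$$
\int\phi^2\le\|v\|_{L^1(A)}+\int\phi^2\eta\le C\ell^{-1}\int\phi\eta\ .
$$
Therefore
\begin{equation}\label{hardy}
\ell(q)^2\,\|S\|(A\times q)\le C\int_{A\times3q}\eta^2\ .
\end{equation}

Each point of $Q_0$ lies in a full cube of side $\ell_0$, where $g\le C\ell_0$, or in a maximal cube $q$ which is not full, where $g\le C\ell(q)$. For these maximal cubes the sets $3q$ have bounded overlap. Indeed, suppose that $3q$ meets $3q'$ and $\ell(q')\le\ell(q)/16$. The parent $q''$ of $q'$ is full and $5q''\subset5q$, so $q$ would be full. Summing (\ref{hardy}) we get
$$
\int_{A\times Q_0}g^2\le CD(t)\ .
$$
With $u$ from lemma \ref{primitive} (ii), we obtain $|F_\lambda(t)|=|F_{\lambda-du}(t)|\le C\int_{A\times Q_0}g\eta\le CD(t)$. This is (\ref{linear}).

By (\ref{eta}) and the finiteness of $\En$, the function $D$ is integrable near $-\infty$. So by lemma \ref{identities}, $I_f$ has a limit at $-\infty$ for every $f\in C_c^\infty$, in every chart. This proves that the tangent cone $T^\mu$ is unique.

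Suppose in addition that $\varphi(\delta)>0$ for all $\delta$. Then every limit of points $[x]$ with $x\in\spt T$ and $x\to0$ lies in $\spt\mu$. The covering bound passes to $\spt T^\mu$, so $\spt\mu$ is covered by $C\delta^{-a}$ balls of radius $\delta$. A random hyperplane meets such a ball with probability at most $C\delta^2$. Hence some hyperplane misses $\spt\mu$, and $T$ avoids a hyperplane. Now (\ref{linear}) is inequality (\ref{loj}) with $a=0$, and the iteration at the end of section \ref{secrate} gives a power rate.\eop

\section{Proof of theorem \ref{examples}}\label{secexamples}

All currents in this section are positive. So their mass measures add, and (\ref{mono}) holds with $\theta_0=\theta$.

The first two examples are limits of normalized algebraic curves, in the spirit of Wermer's examples (see \cite{Du}). Let $1=N_0<N_1<\dots$ be integers with $N_{k-1}$ dividing $N_k$. Let $\Gamma$ be the inverse limit of the groups $\mathbf Z/N_k\mathbf Z$, with Haar probability measure $dj$. Suppose that $X:\{\operatorname{Re}\tau\le0\}\times\Gamma\to\CC^2$ is continuous, holomorphic in $\tau$, and satisfies
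$$
X(\tau+2\pi i,j)=X(\tau,j+1)\ ,\qquad|X|+|\partial_\tau X|\le Ce^{\operatorname{Re}\tau/2}\ ,
$$
with $|X|\ge\frac12$ for $\operatorname{Re}\tau=0$. Then
$$
T[X]:=\int_\Gamma X(\cdot,j)_*[\operatorname{Re}\tau\le0,\ 0\le\operatorname{Im}\tau\le2\pi]\,dj
$$
is a positive normal cycle in $B_{1/2}$, because the horizontal sides cancel after integration in $j$. For the same reason the strip may be translated vertically. The support in $B_{1/2}$ is the image of $X$ together with $0$.

\subsection{The logarithmic rates}

Let $0<a<1$, and put
$$
\delta_k=N_k^{-1/a}\ ,\qquad\epsilon_k=N_k\delta_k/N_{k-1}\ .
$$
Choosing $N_k$ large we can arrange $\epsilon_k\le2^{-k}\delta_{k-1}$. Define
$$
h(\tau,j)=\sum_{k\ge1}\epsilon_ke^{(\tau+2\pi ij)/N_k}\ ,\qquad X=(e^\tau,e^\tau h)\ ,\qquad T=T[X]\ .
$$
Note that $|h|\le1$ and $|\partial_\tau h|\le1$.

To check $(M_a)$, let $x=X(\tau_0,j)$ be close to $0$ and let $\delta_k\le\delta\le\delta_{k-1}$. Consider those $j'$ with $j'-j\equiv lN_{k-1}\pmod{N_k}$ for some integer $0\le l<\min(\delta/\delta_k,N_k/N_{k-1})$. Compare the series for $h(\tau_0,j')$ and $h(\tau_0,j)$. The terms of index less than $k$ agree. The terms of index $k$ differ by at most $2\pi l\delta_k\le2\pi\delta$, and the tails differ by at most $2\delta_k$. The measure of this set of $j'$ is at least
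$$
\min(\delta\,\delta_k^{a-1},\,\delta_{k-1}^a)\ge\delta^a\ .
$$
For each such $j'$ the disk $|\tau-\tau_0|\le\delta$ is mapped into $B_{C\delta|x|}(x)$, with area at least $c\delta^2|x|^2$. This proves $(M_a)$.

The region $\operatorname{Re}\tau\le-N_k$ is mapped into $B_{r_k}$, where $r_k=3e^{-N_k}$. By (\ref{mono}) and the orthogonality of the characters $j\mapsto e^{2\pi ij/N_l}$,
$$
\theta(r_k)-\Theta\ge c\int_{-\infty}^{-N_k}\frac{\epsilon_k^2}{N_k^2}e^{2s/N_k}\,ds\ge c\,\frac{\epsilon_k^2}{N_k}=\frac{c}{N_{k-1}^2}\,N_k^{-(2-a)/a}\ .
$$
Choosing $N_k$ so large that $N_{k-1}^2\kappa(r_k)\le1/k$, we obtain (i).

\subsection{A support of Hausdorff dimension two}

Take $N_k=4^k$, numbers $0<\epsilon_k\le4^{-k}$, and $X_0=(e^\tau,0)$. If $X_{k-1}=(P,Q)$, put
$$
X_k=X_{k-1}+\epsilon_ke^{-(\tau+2\pi ij)/4^k}\cdot\begin{cases}(0,P)&\text{if $k$ is odd}\ ,\\(Q,0)&\text{if $k$ is even}\ .\end{cases}
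$$
Each $X_k$ is a finite combination of exponentials $e^{\sigma\tau}$ with $\frac23\le\sigma\le1$. The moduli of the coefficients of $X_k-X_{k-1}$ add up to at most $2\epsilon_k$. On $\operatorname{Re}\tau=0$ we have $|X_k|\ge\prod(1-\epsilon_l)\ge\frac23$. So $X_k$ converges to an admissible map $X$. With $d_k=\sum_{l>k}\epsilon_l$, we have for all $2$-forms $\Omega$
\begin{equation}\label{close}
|X-X_k|\le2d_k\ ,\qquad|(T[X]-T[X_k])(\Omega)|\le Cd_k\|\Omega\|_{C^1}\ .
\end{equation}

The current $T[X_k]$ is $4^{-k}$ times the image of the unit disk under a polynomial map in the variable $e^{\tau/4^k}$. Its term of lowest order has degree $4^k\sigma_k$, where $\sigma_k=1-\sum_{l=1}^k4^{-l}$. This term points along the first coordinate axis if $k$ is even and along the second if $k$ is odd. The tangent cone of $T[X_k]$ is therefore that axis with multiplicity $\sigma_k$.

Fix a metric for weak convergence on locally bounded sets of currents. Having chosen $\epsilon_1,\dots,\epsilon_k$, choose $r_k<1/k$ such that the dilation of $T[X_k]$ by $1/r_k$ is within $1/k$ of this cone. Then require the later $\epsilon_l$ to be so small that $d_k\le4^{-k^2}$ and, by (\ref{close}), the dilation of $T[X]$ is within $2/k$ of the cone. Both axes, with multiplicity $\frac23$, are then tangent cones to $T[X]$.

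The image of $X_k$ consists of $4^k$ images of the half-strip, each covered by $Cd_k^{-2}$ balls of radius $d_k$. By (\ref{close}), $\spt T[X]$ is covered by $Cd_k^{-2-1/k}$ balls of radius $3d_k$. Its Hausdorff dimension is therefore $2$, which proves (ii).

\subsection{The critical exponent}

The last example is invariant under the rotations of both coordinates. It is a tropical current in the sense of Babaee \cite{Ba}, with real weights and infinitely many edges. For $P\in\R^2$, $V\in(0,\infty)^2$ and $L\in(0,\infty]$, let $T(P,V,L)$ be the average over $(\phi_1,\phi_2)\in[0,2\pi]^2$ of the images of $\{-L\le\operatorname{Re}\tau\le0,\ 0\le\operatorname{Im}\tau\le2\pi\}$ under
$$
\tau\mapsto\big(e^{P_1+V_1\tau+i\phi_1},\ e^{P_2+V_2\tau+i\phi_2}\big)\ .
$$
Under the map $(\log|z|,\log|w|)$ this current lies over the edge from $P$ to $P-LV$. Its boundary is $b(P,V)-b(P-LV,V)$, the second term being absent if $L=\infty$. Here $b(P,V)$ is the vector field $2\pi(V_1\partial_{\phi_1}+V_2\partial_{\phi_2})$ times the invariant probability measure on the torus over $P$. In particular $b(P,V)$ is linear in $V$.

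Let $c_k=10^{-k}$. Let $W_k=(1,2)$ for even $k$ and $W_k=(2,1)$ for odd $k$. Put
$$
V_k=(1,1)+\sum_{l>k}c_lW_l\ ,\qquad P_0=0\ ,\qquad P_{k+1}=P_k-L_kV_k\ ,
$$
with $L_k\ge1$. The second component of $V_k$ minus the first is $\sigma_k=\sum_{l>k}(-1)^lc_l$, which has the sign of $(-1)^{k+1}$. So for $k\ge1$ we can take $L_{k-1}$ so large that the following holds on the torus over $P_k$:
$$
|w|\le c_k|z|\ \text{ if $k$ is even}\ ,\qquad|z|\le c_k|w|\ \text{ if $k$ is odd}\ .
$$
Let $r_k$ be the value of $|x|$ on this torus. Increasing $L_{k-1}$, we also require $\kappa(2r_k)\le|\sigma_k|/2$. Define
$$
T=[z=0]+[w=0]+\sum_{k\ge0}T(P_k,V_k,L_k)+\sum_{k\ge1}T(P_k,c_kW_k,\infty)\ .
$$
We call the terms of the first sum main pieces, and those of the second sum legs. Since $V_{k-1}=V_k+c_kW_k$, the boundaries cancel over each $P_k$ with $k\ge1$. The sums converge in mass, so $T$ is a positive normal cycle in $B_1$.

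\emph{The mass bound.} Put $\ell(x)=\min(|z|,|w|)/|x|$. Per unit length of its edge, the piece with vector $V$ has mass comparable to $|V||x|^2$, distributed uniformly over the tori. Each edge has length at least $1$. Hence, if $x$ lies on this piece, the piece contributes to $B_{\delta|x|}(x)$ a mass of at least
$$
c\,|V|\,|x|^2\delta^2\min(1,\delta/\ell(x))\ .
$$
On the main pieces $|V|\ge1$, and $(M_1)$ follows. On the $k$-th leg $\ell(x)\le c_k\le|V|$, which gives $(M_1)$ when $\delta\le2\ell(x)$. If $\delta>2\ell(x)$, and in particular on the axes, an axis passes within $\delta|x|/2$ of $x$ and contributes $c\delta^2|x|^2$.

\emph{The dimension.} Legs of the same parity lie over parallel lines which are a fixed distance apart. So every unit disk of $\R^2$ meets boundedly many edges. Let $\rho'\le\rho\le|x|/2$. In $B_\rho(x)$, the part of the support at distance between $d$ and $2d$ from the axes, with $d\ge\rho'$, is therefore covered by $C(\rho/\rho')^2\min(\rho,d)/\rho'$ balls of radius $\rho'$. The part within $\rho'$ of the axes needs $C(\rho/\rho')^2$ balls. Summing over those dyadic $d$ which occur gives $C(\rho/\rho')^3$. Larger balls are treated by summing over dyadic annuli around $0$. As the support contains real hypersurfaces, its Assouad dimension is $3$.

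\emph{The blow-ups.} Each main piece with $k\ge1$ contains points with $|z|=|w|$. By $(M_1)$, some tangent cone has such a point, different from $0$, in its support. On the other hand $\ell\le\frac15$ on $\spt T\cap\{r_k/2\le|x|\le2r_k\}$. So the limits of $T_{r_k}$ have no such point, and the tangent cone is not unique.

Finally $b(P,V)(d^c\log|x|)=2\pi(V_1|z|^2+V_2|w|^2)/|x|^2$. By Stokes' theorem, the $k$-th main piece gives $dd^c\log|x|$ a mass of at least $\pi|\sigma_k|$ for $k\ge1$. By (\ref{mono}), $\theta(2r_k)-\Theta\ge|\sigma_k|/2\ge\kappa(2r_k)$. This proves (iii).\eop

\section{Proof of theorem \ref{higher}}\label{sechigher}

Let $T$ be an almost positive $2p$-cycle satisfying the hypothesis. Since $\varphi$ is non-decreasing, it is positive everywhere. Hence, if $T_{r_k}\to T_\infty$, every non-zero limit of points of $\spt T_{r_k}$ lies in $\spt T_\infty$. Moreover the part of $\spt T_\infty$ in a fixed annulus is covered by $C/\varphi(\delta)$ balls of radius $C\delta$. So
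\begin{equation}\label{null}
\Haus^{2p+1}(\spt T_\infty)=0
\end{equation}
for every tangent cone.

Fix a tangent cone $T^0$. By $\CC^*$-invariance, the image of its support in $\PP$ is covered by $C\delta^2/\varphi(\delta)$ balls of radius $C\delta$. A random subspace of complex codimension $p$ meets such a ball with probability at most $C\delta^{2p}$. So there is a non-empty open set of surjective linear maps $z:\CC^n\to\CC^p$ whose kernels meet $\spt T^0$ only at $0$.

Let $v_z$ be the pull-back of the volume form of $\CC^p$. The forms $v_z$ span the real $(p,p)$-forms, and by analyticity this remains true when $z$ is restricted to an open set. Choose finitely many $z$ in our open set whose $v_z$ span. Choose $R$ such that $|x|<R|z(x)|$ on $\spt T^0\setminus\{0\}$ for each of them.

Fix a metric for weak convergence. By the convergence of supports, there is $\epsilon>0$ such that $|x|\le R|z(x)|$ on $\spt T\cap\partial B_r$ whenever $r$ is small and $T_r$ is within $\epsilon$ of $T^0$. Suppose that the tangent cone is not unique. Decreasing $\epsilon$ and using the continuity of $r\mapsto T_r$, we find $r_k'<r_k\to0$ such that
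$$
T_{r_k}\to T^0\ ,\qquad T_{r_k'}\to T^1\ne T^0\ ,
$$
and $T_r$ is within $\epsilon$ of $T^0$ for all $r\in[r_k',r_k]$. As $T^0$ is a cone, $r_k'/r_k\to0$. In particular $|x|\le R|z|$ on $\spt T^1$.

We claim that
\begin{equation}\label{moments}
T^0\big(P\,g(z)\,v_z\big)=T^1\big(P\,g(z)\,v_z\big)
\end{equation}
for every holomorphic polynomial $P$ on $\CC^n$ and every $g\in C_c^\infty(\CC^p\setminus\{0\})$. We may assume that $P$ is homogeneous. Both cones are invariant under $x\mapsto e^{i\vartheta}x$. Averaging $g$, we may therefore assume that $\Omega=Pg\,v_z$ is invariant too.

Multiply $\Omega$ by a radial cut-off which equals $1$ near $\{|x|\le R|z|,\ z\in\spt g\}$. For a large fixed $L$ and $Lr_k'\le r\le r_k/L$, the derivatives of this cut-off play no role on $\spt T_r$. Let $Y=\sum x_j\partial/\partial x_j$ be the holomorphic Euler field. Invariance means that the Lie derivatives of $\Omega$ along $Y$ and $\bar Y$ are equal. Since $\bar YP=0$ and $gv_z$ is closed, both are equal to $P\,d\sigma$, where $\sigma$ is the contraction of $gv_z$ with $\bar Y$. Thus
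$$
r\frac{d}{dr}T_r(\Omega)=-2T_r(P\,d\sigma)=2T_r(dP\wedge\sigma)=O(r^\alpha)
$$
by (\ref{AP}), because $dP\wedge\sigma$ has type $(p+1,p-1)$. Integrating from $Lr_k'$ to $r_k/L$ and letting $k\to\infty$ proves (\ref{moments}).

Consider the positive measures $T^0\res v_z$ and $T^1\res v_z$. By the constancy theorem and (\ref{moments}) with $P=1$, their images under $z$ are the same multiple of Lebesgue measure. Disintegrate them over $\CC^p$. For almost every fiber we obtain two compactly supported measures which agree on holomorphic polynomials. By (\ref{null}) and \cite[2.10.25]{Fe}, their supports are $\Haus^1$-null for almost every fiber.

Push these two measures forward to $\CC$ by a complex linear function. Their Cauchy transforms agree near infinity. The complement of a compact $\Haus^1$-null set in $\CC$ is connected and has full measure. So the Cauchy transforms agree almost everywhere, and the images are equal. This holds for every complex linear function, so the two measures have the same Fourier transform and coincide. Thus $T^0\res v_z=T^1\res v_z$ for each chosen $z$. These forms span, so $T^0=T^1$, a contradiction.

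For the last assertion let $T$ be the cycle of theorem \ref{examples} (iii). By $(M_1)$ and the monotonicity of the mass ratio, $\|T\|(B_\rho(x))\ge c\rho^2\min(1,\rho/|x|)$ for small $\rho$ and $x\in\spt T$ near $0$. Hence $T\times[\CC^{p-1}]$ satisfies $\varphi(\delta)\ge c\delta^{2p+1}$, and its tangent cone at $0$ is not unique.\eop

\end{document}
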